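\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{MainTheorem}{Theorem}
\newtheorem*{MainCorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Almost constant principal curvatures]{Complete minimal hypersurfaces in hyperbolic space with almost constant principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete, properly embedded, area-minimizing hypersurfaces in $\HH^{n+1}$ whose vector of principal curvatures is everywhere equal to a fixed nonzero vector, up to a relative error $O(\sqrt{(\log n)/n})$. More generally, in any codimension, every invariant condition that a Gaussian trace-free tensor satisfies with sufficiently high probability is satisfied, up to scaling and a small error, by the second fundamental form at all points of some complete minimal submanifold.
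\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Cartan \cite{Ca}, a minimal hypersurface in the hyperbolic space $\HH^{n+1}$ with constant principal curvatures is totally geodesic. For complete hypersurfaces one expects rigidity already when a single curvature function is constant. Hasanis, Savas-Halilaj and Vlachos \cite{HSV} classified the complete minimal hypersurfaces in $\HH^4$ with zero Gauss-Kronecker curvature, bounded scalar curvature and no totally geodesic points; see \cite{DKSV} for higher codimension. The scalar curvature equals $-n(n-1)-S$, where $S$ is the squared length of the second fundamental form, and it is conjectured that $S$ can be constant only if it vanishes. After work of Cheng and Peng \cite{CP}, this was proved for $n=3$ by Cheng, Li and Wei \cite{CLW1}, who also settled the case $n=4$ when the sum of the cubes of the principal curvatures is constant \cite{CLW2}. It holds for every $n$ if the Gauss-Kronecker curvature is zero \cite{GV}. In higher codimension, the hyperbolic version \cite{GV} of a conjecture of Di Scala \cite{DS} predicts that minimal Einstein submanifolds are totally geodesic. This is known for surfaces \cite{Br} and in codimension two \cite{Ma}.

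Our aim is to show that such rigidity is unstable in high dimensions. For $0<\delta<1$ and $n\geq C\delta^{-2}\log n$, where $C$ is an absolute constant, we find a complete, properly embedded, area-minimizing hypersurface in $\HH^{n+1}$ and constants $\kappa_1,\dots,\kappa_n$, not all zero, such that the principal curvatures satisfy
\begin{equation*}
\sum_{i=1}^n(k_i(x)-\kappa_i)^2\leq\delta^2\sum_{i=1}^n\kappa_i^2
\end{equation*}
at \emph{every} point $x$. In particular $\sup S/\inf S$ can be made to tend to $1$ as $n\to\infty$. Thus neither Cartan's theorem nor the conjecture on the scalar curvature has a pinching version with a ratio independent of the dimension. Likewise, we obtain complete minimal submanifolds whose Ricci curvature is an almost constant amount below $-(n-1)$, in codimension of order $\log n$, or whose sectional curvature is an almost constant amount below $-1$, in codimension of order $n\log n$. The last order is optimal up to the logarithm. All these examples have small second fundamental form, and the errors are measured relative to its size. They do not decide the two conjectures, which concern exact constancy.

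The examples come from one existence theorem. Consider an orthogonally invariant condition on the second fundamental form in dimension $n$ and codimension $p$, and suppose that a standard Gaussian trace-free tensor violates it with probability at most $(n+p)^{-Cn}$. We prove that, up to scaling and an error of size one, it holds at all points of some complete minimal submanifold of $\HH^{n+p}$. The applications follow from concentration of measure, because the tensor has about $pn^2/2$ components and the submanifold has only $n$ dimensions.

The closest earlier results concern other ambient spaces. Song \cite{So} found random minimal surfaces in spheres of large dimension that are almost hyperbolic on average, and Ancona, Labourie, Roig Sanchis and Toulisse \cite{ALRT} obtained pointwise control; in both works the codimension tends to infinity. Mohsen \cite{Mo} used Donaldson's method to construct projective submanifolds whose jets avoid a given algebraic set. Our construction builds the boundary at infinity one scale after another, as in the Reifenberg-type constructions of David and Toro \cite{DT}. The deformation at each scale is a Gaussian field, and the local lemma of Erd\H{o}s and Lov\'asz selects a sample that works at all points simultaneously.

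In Section 2 we study Gaussian solutions of the linearized minimal surface equation and determine the law of their second fundamental form. Section 3 contains the construction of the boundary. The main theorem and its applications are stated and proved in Section 4.

\section{Gaussian solutions of the linearized equation}

Let $n\geq2$, $p\geq1$, and put $d=n-1$, $m=d+p$, $N=n+p$. We use the half-space model $\HH^N=\R^m\times(0,\infty)$, with last coordinate $y$. We write $\R^m=\R^d\times\R^p$ and let $\pi$ be the projection onto $\R^p$.

Let $\mathcal S$ be the space of $p$-tuples $B=(B_1,\dots,B_p)$ of trace-free symmetric $n\times n$ matrices, with $|B|^2=\sum\operatorname{tr}B_\alpha^2$. The second fundamental form $II_x$ of a minimal $n$-dimensional submanifold of $\HH^N$ is an element of $\mathcal S$, defined up to the action of $O(n)\times O(p)$. Denote by $\gamma$ the standard Gaussian measure on $\mathcal S$. Under $\gamma$, off-diagonal entries have variance $1/2$ and diagonal entries have variance $1-1/n$.

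The letter $C$ stands for absolute constants. We fix $\eta\in(0,1]$ and set
\begin{equation*}
\Lambda=(N/\eta)^{C_1},\qquad K=\Lambda^{1/8},\qquad q=\Lambda^{-6n},\qquad \mathcal I=[\Lambda^{-1/2},\Lambda^{1/2}].
\end{equation*}
Here $C_1$ is an absolute constant, taken large enough for the finitely many inequalities below that require it. In particular, $24\Lambda^{-1/4}\leq\eta/4$.

We recall two facts about Gaussian variables; see \cite{AT,Le}. First, a $1$-Lipschitz function $F$ of a standard Gaussian vector satisfies
\begin{equation}\label{conc}
\operatorname{Var}F\leq1,\qquad \Prob(F>\E F+s)\leq e^{-s^2/2}\quad(s>0).
\end{equation}
The same tail bound holds for the supremum of a bounded, separable, centered Gaussian process with variances at most $1$. Second, by the Sudakov--Fernique inequality, a centered Gaussian process on a subset of a ball of radius $\rho$ in $\R^k$, which is $L$-Lipschitz in mean square, has expected supremum at most $L\rho\sqrt k$.

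Let $v=v(t,y)$ be an $\R^p$-valued function on $\R^d\times(0,\infty)$. By the formula for a conformal change of metric, the graph of $\ep v$ in $\HH^N$ has second fundamental form
\begin{equation}\label{lin}
\ep\,(yD^2v-v_y\,\mathrm{Id})+O(\ep^2)
\end{equation}
in orthonormal frames, where $D^2$ is the Euclidean Hessian in all $n$ variables. Thus the linearized minimal surface equation is
\begin{equation}\label{jac}
y\Delta v=nv_y.
\end{equation}
Equivalently, $\Delta_{\HH^n}(v/y)=nv/y$. Its \emph{Poisson kernel} is
\begin{equation*}
P(t,y)=c_n\frac{y^{n+1}}{(|t|^2+y^2)^n},\qquad \int P\,dt=1,\qquad\int|t|^2P\,dt=y^2.
\end{equation*}
The last identity follows from $\int_{\R^d}(1+|t|^2)^{-s}dt=\Gamma(1/2)^d\,\Gamma(s-d/2)/\Gamma(s)$. For a function $f$ on $\R^d$ of at most quadratic growth we write $Pf=P(\cdot,y)*f$ and
\begin{equation*}
\B f=yD^2Pf-(Pf)_y\,\mathrm{Id}=Q(\cdot,y)*f,\qquad Q=yD^2P-P_y\,\mathrm{Id}.
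\end{equation*}
The kernel $Q$ is trace-free, and $\B$ annihilates affine functions. We also use the truncation
\begin{equation*}
\B_yf=\int_{|t|\leq\Lambda}Q(-t,y)f(t)\,dt.
\end{equation*}

All directional derivatives below are taken along unit vectors. Those of $\log P$ of order $k=1,2,3$ are bounded by $Cn/y^k$, so those of $P$ are bounded by $Cn^kP/y^k$. Hence $y|Q|+y^2|\partial Q|\leq Cn^4P\leq KP$. Let $\|f\|=\sup|f|$ and $\|D^2f\|=\sup_{|e|=1}\|\partial_e^2f\|$. Then
\begin{equation}\label{ker}
\begin{gathered}
|\B f|+y|\partial\B f|\leq K\min\{\|f\|/y,\ y\|D^2f\|\},\\
|\B f(0,y)-\B_yf|\leq K\|f\|\,y/\Lambda^2.
\end{gathered}
\end{equation}
For the bound involving $D^2f$, subtract from $f$ its first-order Taylor polynomial. The second line is Chebyshev's inequality. These estimates hold for functions with values in any Hilbert space.

\begin{lemma}\label{two}
Let $f_i$, $i\in\mathbb Z$, be $C^2$ functions from $\R^d$ to a Hilbert space such that
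\begin{equation}\label{fi}
\|f_i\|\leq K\Lambda^{-i},\qquad\|D^2f_i\|\leq K\Lambda^{i+1}.
\end{equation}
Then $B=\sum_i\B f_i$ converges, and for $y\in\mathcal I$ we have
\begin{equation*}
|B(0,y)-\B_y(f_{-1}+f_0)|\leq6\Lambda^{-1/4},\qquad|\partial B(t,y)|\leq6\Lambda^{5/4}.
\end{equation*}
\end{lemma}

\begin{proof}
Apply \eqref{ker}, using $\|f_i\|$ for $i\geq0$ and $\|D^2f_i\|$ for $i<0$. The terms with $i\geq1$, the terms with $i\leq-2$ and the truncation each contribute at most $2K^2\Lambda^{-1/2}=2\Lambda^{-1/4}$. In the same way, $y|\partial B|\leq4K^2\Lambda^{-1/2}+2K^2\Lambda^{1/2}$.
\end{proof}

We now define the random field. Let $\varphi$ be the positive multiple of $(1-|x|^2)_+^{10}$ on $\R^m$ with $\|\varphi\|_{L^2}=1$. Since
\begin{equation*}
\int_{|x|<1}(1-|x|^2)^{l-1}dx=\Big(1+\frac m{2l}\Big)\int_{|x|<1}(1-|x|^2)^l\,dx,
\end{equation*}
we have $\|\partial^k\varphi\|_{L^2}\leq(Cm)^k$ for $k\leq3$. Put
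\begin{equation*}
\beta^2=\frac{n+2}{(n+1)\|\partial_1\varphi\|_{L^2}^2}.
\end{equation*}
The Poincar\'e inequality on $[-1,1]$ gives $\beta^2\leq1$. Let $W:\R^m\to\R^m$ have independent centered Gaussian components, each with covariance
\begin{equation*}
\beta^2\int_{1/\Lambda}^1(\varphi*\varphi)\Big(\frac{x-x'}r\Big)\,r\,dr.
\end{equation*}
This covariance is of class $C^{18}$, so $W$ has $C^7$ samples. The restrictions of $W$ to sets at distance greater than $2$ are independent. Each component $W^a$ satisfies
\begin{equation}\label{var}
\E|W^a|^2\leq1,\qquad \E|\partial W^a|^2\leq(Cm)^2\log\Lambda,\qquad\E|\partial^kW^a|^2\leq(Cm)^{2k}\Lambda^{2k-2}
\end{equation}
for $k=2,3$. For $x\in\R^m$, $F\in O(m)$ and any vector field $V$, define
\begin{equation*}
V_{x,F}(t)=\pi F^{-1}V(x+Ft),\qquad t\in\R^d.
\end{equation*}
The law of $W_{x,F}$ does not depend on $x$ or $F$.

\begin{proposition}\label{law}
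Let $f_i$, $i\in\mathbb Z$, be independent random functions, with $f_i$ distributed as $t\mapsto\Lambda^{-i}W_{x,F}(\Lambda^it)$. For every $y>0$, the series $\sum_i\B f_i(0,y)$ converges in mean square, and its sum has law $\gamma$.
\end{proposition}

\begin{proof}
By \eqref{var}, the bounds \eqref{fi} hold in the Hilbert space of square-integrable random vectors. This gives convergence. The sum is Gaussian and its $p$ components are independent and identically distributed, so we consider one of them, a matrix $G$.

Let $\rho$ be the rotation-invariant probability measure on $\R^d$ whose Fourier transform is $(\varphi*\varphi)|_{\R^d}$. Then $\int|\xi|^2d\rho=d\|\partial_1\varphi\|_{L^2}^2$. The spectral measures of the $f_i$ add up to the measure
\begin{equation*}
\psi\longmapsto\beta^2\iint_0^\infty\psi(\xi/r)\,r\,dr\,d\rho(\xi)=b\iint_0^\infty\psi(s\omega)\frac{ds}{s^3}\,d\omega,\qquad b=\frac{d(n+2)}{n+1},
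\end{equation*}
where $d\omega$ is the uniform probability measure on the unit sphere of $\R^d$.

The Fourier transform of $P(\cdot,y)$ is $\mu(y|\xi|)$. Here $\mu(0)=1$, $\mu'(s)=O(s)$, both $\mu$ and $\mu'$ decrease rapidly, and \eqref{jac} gives $\mu''-n\mu'/s=\mu$. Put $I=\int_0^\infty s\mu^2ds$ and $J=\int_0^\infty s\mu'^2ds$. Multiplying the equation by $\mu'$, $s\mu$ and $s^2\mu'$ and integrating, we find
\begin{equation*}
\int_0^\infty\frac{\mu'^2}s\,ds=\frac1{2n},\qquad I+J=\frac{n+1}2,\qquad I=(n+1)J.
\end{equation*}
Thus $J=(n+1)/(2n+4)$.

Write $y\xi=s\omega$. For $k,l\leq d$, the $(k,l)$, $(k,n)$ and $(n,n)$ entries of the Fourier multiplier of $y\B$ are, respectively,
\begin{equation*}
-s^2\mu\,\omega_k\omega_l-s\mu'\delta_{kl},\qquad\sqrt{-1}\,s^2\mu'\omega_k,\qquad s^2\mu+(n-1)s\mu'.
\end{equation*}
The factors $y$ cancel against the scaling of $ds/s^3$. For $k\neq l$ we obtain
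\begin{gather*}
\E G_{kl}^2=\frac{bI}{d(d+2)}=\frac12,\qquad\E G_{kn}^2=\frac{bJ}d=\frac12,\\
\E G_{nn}^2=b\Big(I-d+\frac{d^2}{2n}\Big)=\frac{2bJ}n=1-\frac1n.
\end{gather*}
The law of $G$ is $O(d)$-invariant. Under $O(d)$, the trace-free symmetric $n\times n$ matrices split into three inequivalent irreducible summands: the trace-free symmetric $d\times d$ matrices (absent if $d=1$), $\R^d$ and $\R$. So the variances above determine the law, and they agree with those of $\gamma$.
\end{proof}

\begin{lemma}\label{tame}
There is $K'=K'(n,p,\eta)$ such that, with probability at least $1-q$, the following bounds hold throughout a given unit ball:
\begin{equation}\label{bounds}
|W|\leq K,\qquad\sup_{|e|=1}|\partial_e^2W|\leq K\Lambda,\qquad|D^kW|\leq K'\quad(k\leq7).
\end{equation}
\end{lemma}

\begin{proof}
Consider the processes $\langle W(x/\Lambda),e'\rangle$ and $\Lambda^{-1}\langle(\partial_e^2W)(x/\Lambda),e'\rangle$, indexed by $|x|\leq1$ and $|e|=|e'|=1$. By \eqref{var}, they have variances at most $(Cm)^4$ and are $(Cm)^3$-Lipschitz in mean square. Their expected suprema are therefore at most $(Cm)^4\leq K/2$. A unit ball is covered by $(3\Lambda)^m$ balls of radius $1/\Lambda$. By \eqref{conc}, the probability that one of the first two bounds fails is at most
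\begin{equation*}
2(3\Lambda)^m\exp\big(-K^2/(Cm)^4\big)\leq q/2.
\end{equation*}
For $K'$ large, the last bound also fails with probability at most $q/2$.
\end{proof}

From now on $C_0=13C_1$, and $\U\subset\mathcal S$ is a closed $O(n)\times O(p)$-invariant set with
\begin{equation}\label{hyp}
\gamma(\mathcal S\setminus\U)\leq(\eta/N)^{C_0n}=\Lambda^{-13n}.
\end{equation}
Let $\U'$ be its closed $\eta/4$-neighborhood. By Lemma \ref{two}, only two consecutive scales matter at any given height. We write their contributions as
\begin{equation*}
Z_y^-(f)=\B_y\big(\Lambda f(\cdot/\Lambda)\big),\qquad Z_y^+(f)=\B_yf.
\end{equation*}
The next proposition allows us to choose the coarser scale before the finer one.

\begin{proposition}\label{stage}
For $y\in\mathcal I$, the set
\begin{equation*}
\mathcal V_y=\{B\in\mathcal S:\Prob(B+Z_y^+(W_{x,F})\notin\U')\leq q\}
\end{equation*}
is closed, and $\Prob(Z_y^-(W_{x,F})\notin\mathcal V_y)\leq q$.
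\end{proposition}

\begin{proof}
The complement of $\U'$ is open, so closedness follows from Fatou's lemma. With $f_i$ as in Proposition \ref{law}, put $G=\sum_i\B f_i(0,y)$ and $Z=\B_yf_{-1}+\B_yf_0$. The vector $G-Z$ is centered Gaussian, and Lemma \ref{two} gives $\E|G-Z|^2\leq36\Lambda^{-1/2}$. By \eqref{conc} and \eqref{hyp},
\begin{equation*}
\Prob(Z\notin\U')\leq\Lambda^{-13n}+\exp(-\eta^2\Lambda^{1/2}/C)\leq q^2.
\end{equation*}
The two summands of $Z$ are independent and are distributed as $Z_y^-(W_{x,F})$ and $Z_y^+(W_{x,F})$. Condition on the first and apply Markov's inequality.
\end{proof}

\section{Construction of the boundary at infinity}

In the rest of the construction $n,p,\eta$ are fixed and $\ep>0$ is small in terms of them. Constants denoted by $c$, and those implicit in $O(\ep)$, may depend on $n,p,\eta$, but not on $\ep$ or on the index $j$ of the scale.

Put $r_j=\Lambda^{-j}$ and let $X_0:\R^d\to\R^m$ be the inclusion. We shall choose vector fields $W_0,W_1,\dots$ and define
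\begin{equation}\label{rec}
w_j(x)=r_jW_j(x/r_j),\qquad X_{j+1}=X_j+\ep\,w_j\circ X_j.
\end{equation}
Let $\Gamma_j$ be the \emph{rescaled} submanifold parametrized by $X_j/r_j$. Then $\Gamma_{j+1}$ is the image of $\Gamma_j$ under
\begin{equation*}
\Phi_j(x)=\Lambda(x+\ep W_j(x)).
\end{equation*}
We call $W_j$ \emph{admissible} if it is of class $C^6$ on the $1/2$-neighborhood of $\Gamma_j$ and satisfies \eqref{bounds} there, with $k\leq6$.

\begin{lemma}\label{flat}
If $\ep$ is small and $W_0,\dots,W_{j-1}$ are admissible, then $X_j$ is a proper embedding, and the following hold.
\begin{enumerate}
\item[(i)] Near each of its points, $\Gamma_j$ is the graph over its tangent space of a function whose derivatives of orders $2,\dots,6$ at that point are bounded by $c\ep$.
\item[(ii)] If $x,x'\in\Gamma_j$ and $|x-x'|\leq3\Lambda$, then their intrinsic distance is at most $2|x-x'|$.
\end{enumerate}
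\end{lemma}

\begin{proof}
We use induction on $j$. Since $|DW_j|\leq K'$, the map $X_{j+1}$ is an immersion. It is proper, hence complete, because $X_{j+1}-X_0$ is bounded. Let $a_j$ be the supremum of the norms of the derivatives in (i). Under a local diffeomorphism close to the identity, the new derivatives are smooth functions of the old ones and of the $6$-jet of the diffeomorphism. Dilation by $\Lambda$ divides the $k$-th derivative by $\Lambda^{k-1}$. Hence $a_{j+1}\leq(a_j+c\ep)/\Lambda$ as long as $a_j\leq1$. As $a_0=0$, this proves (i).

By (i) and completeness, an intrinsic ball of any fixed radius $R$ is, for $\ep$ small in terms of $R$, a graph over the tangent space at its center with $C^6$ norm $O_R(\ep)$. Two points of $\Gamma_{j+1}$ at distance at most $3\Lambda$ come from points of $\Gamma_j$ at distance at most $3+2K\ep\leq3\Lambda$. By induction, the latter are at intrinsic distance at most $6\Lambda$. The intrinsic ball of radius $20\Lambda$ about one of them is mapped by $\Phi_j$ diffeomorphically onto a graph of slope $O(\ep)$. This gives (ii) for $\Gamma_{j+1}$, and also the injectivity of $X_{j+1}$.
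\end{proof}

An \emph{adapted frame} at $x\in\Gamma_j$ is an element $F\in O(m)$ with $F(\R^d)=T_x\Gamma_j$. Fix a $\Lambda^{-2}$-dense set $\mathcal Y\subset\mathcal I$ with at most $\Lambda^3-1$ elements.

\begin{proposition}\label{choice}
For small $\ep$ there are admissible fields $W_j$, $j\geq0$, with the following property. For $j\geq1$, every point of $\Gamma_j$ lies within $2\Lambda^{-2}$ of a point $x^+=\Phi_{j-1}(x)$, $x\in\Gamma_{j-1}$, for which there are adapted frames $F$ at $x$ and $F^+$ at $x^+$ with $|F-F^+|\leq c\ep$ and
\begin{equation}\label{good}
Z_y^-\big((W_{j-1})_{x,F}\big)+Z_y^+\big((W_j)_{x^+,F^+}\big)\in\U'\qquad\text{for all }y\in\mathcal Y.
\end{equation}
\end{proposition}

\begin{proof}
We use the local lemma in the following form \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $q$ and is mutually independent of all but at most $D$ of the events, itself included. If $eqD\leq1$, then with positive probability none of them occurs.

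Once $\Gamma_j$ is constructed, choose a maximal $\Lambda^{-3}$-separated set $\mathcal N_j\subset\Gamma_j$ and an adapted frame $F$ at each of its points. If $j\geq1$, the set $\Phi_{j-1}(\mathcal N_{j-1})$ is $\Lambda^{-3}$-separated and $2\Lambda^{-2}$-dense in $\Gamma_j$, because $\ep K\leq\Lambda^{-3}/4$. At each of its points $x^+=\Phi_{j-1}(x)$ choose an adapted frame $F^+$ within $c\ep$ of the frame at $x$. We impose on a sample of $W$ three kinds of requirements:
\begin{enumerate}
\item[(a)] for $x\in\mathcal N_j$, the bounds \eqref{bounds} hold on the unit ball about $x$;
\item[(b)] for $x\in\mathcal N_j$ and $y\in\mathcal Y$, we have $Z_y^-(W_{x,F})\in\mathcal V_y$;
\item[(c)] if $j\geq1$, then for $x\in\mathcal N_{j-1}$ and $y\in\mathcal Y$, relation \eqref{good} holds with $W$ in place of $W_j$.
\end{enumerate}
Assume inductively that $W_{j-1}$, which is now fixed, satisfies (b) at the previous step. By Lemma \ref{tame}, Proposition \ref{stage} and the definition of $\mathcal V_y$, each individual requirement fails with probability at most $q$.

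Each requirement depends only on $W$ in the ball of radius $\Lambda$ about the corresponding point of $\mathcal N_j$ or $\Phi_{j-1}(\mathcal N_{j-1})$. It is therefore independent of the family of all requirements attached to points more than $3\Lambda$ away. By Lemma \ref{flat}, the remaining points lie on a single graph of slope $O(\ep)$ over a $d$-dimensional disc of radius $3\Lambda$. Each of the two sets contains at most $(13\Lambda^4)^d$ such points. Hence
\begin{equation*}
D\leq2\Lambda^3(13\Lambda^4)^d\leq\Lambda^{5n},
\end{equation*}
and $eqD\leq1$. Thus any finite family of requirements is satisfied by some sample.

Exhaust the countably many requirements by finite families. By (a), a subsequence of the corresponding samples converges in $C^6_{\rm loc}$ on the $1/2$-neighborhood of $\Gamma_j$ to an admissible field $W_j$. The tangent discs of radius $\Lambda$ lie in this neighborhood when $\ep$ is small, and the sets $\U'$ and $\mathcal V_y$ are closed. So $W_j$ satisfies (b) and (c), and the induction continues.
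\end{proof}

\section{Complete minimal submanifolds with almost constant curvature}

We can now state the main result. Recall that $C_0$ is an absolute constant.

\begin{MainTheorem}
Let $n\geq2$, $p\geq1$ and $0<\eta\leq1$. Let $\U\subset\mathcal S$ be a closed $O(n)\times O(p)$-invariant set such that
\begin{equation*}
\gamma(\mathcal S\setminus\U)\leq\Big(\frac\eta{n+p}\Big)^{C_0n}.
\end{equation*}
Then, for every sufficiently small $\ep>0$, there is a complete, properly embedded, area-minimizing submanifold $M^n\subset\HH^{n+p}$, diffeomorphic to $\R^n$ and with $|II|\leq1/2$, such that
\begin{equation*}
\dist(\ep^{-1}II_x,\U)\leq\eta\qquad\text{for all }x\in M^n.
\end{equation*}
\end{MainTheorem}

\begin{MainCorollary}
There is an absolute constant $C$ with the following property. Let $n\geq2$ and $0<\delta<1$. In each of the cases below, and for every $S_0>0$ that is small enough in terms of $n$ and $p$, there is a complete, properly embedded, area-minimizing submanifold $M^n\subset\HH^{n+p}$, diffeomorphic to $\R^n$ and with $|II|\leq1/2$, for which the stated conclusion holds at every point.
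\begin{enumerate}
\item[(i)] If $p=1$ and $n\geq C\delta^{-2}\log n$, the principal curvatures $k_1\geq\dots\geq k_n$ satisfy $\sum(k_i-\kappa_i)^2\leq\delta^2S_0$, where the $\kappa_i$ are constants with $\sum\kappa_i^2=S_0$. In particular,
\begin{equation*}
(1-\delta)^2S_0\leq S\leq(1+\delta)^2S_0.
\end{equation*}
\item[(ii)] If $p\geq C\delta^{-2}\log(n+p)$, all Ricci curvatures lie within $\delta S_0/n$ of $-(n-1)-S_0/n$.
\item[(iii)] If $p\geq C\delta^{-2}n\log(n+p)$, all sectional curvatures lie within $\delta S_0/(n^2-n)$ of $-1-S_0/(n^2-n)$.
\item[(iv)] If $p\geq C$, the Ricci curvature is bounded above by a constant less than $-(n-1)$.
\end{enumerate}
\end{MainCorollary}

We shall use the maximum principle of Omori and Yau \cite{O,Y}: if $\psi$ is a $C^2$ function bounded above on a complete manifold with Ricci curvature bounded below, then $\psi\to\sup\psi$ and $\limsup\Delta\psi\leq0$ along some sequence of points. We also need two standard lemmas, whose proofs we include. The first goes back, for surfaces, to Uhlenbeck \cite{U}.

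\begin{lemma}\label{small}
A complete connected immersed minimal submanifold $M^n$ of $\HH^N$ with $|II|\leq1/2$ is properly embedded, diffeomorphic to $\R^n$ and area-minimizing.
\end{lemma}

\begin{proof}
Let $k_i$ be the principal curvatures in a unit normal direction. At distance $s$ in that direction, the normal exponential map stretches the horizontal directions by the factors $\cosh s-k_i\sinh s\geq1/2$. It does not contract the vertical directions, and it keeps them orthogonal to the horizontal ones. So it is a covering of $\HH^N$, hence a diffeomorphism. Therefore $M^n$ is properly embedded and simply connected. Its curvature is negative, so it is diffeomorphic to $\R^n$. With $\tau=\tanh s$, minimality gives
\begin{equation*}
\sum_i\log(\cosh s-k_i\sinh s)\geq\frac{n\tau^2}2-\tau\sum_ik_i-\tau^2\sum_ik_i^2\geq0.
\end{equation*}
Thus the pullback of the volume form by the nearest point projection is a calibration.
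\end{proof}

\begin{lemma}\label{pert}
Let $\Sigma^n$ be a complete immersed $C^6$ submanifold of $\HH^N$ with $|\nabla^kII|\leq\theta$ for $k\leq3$. If $\theta$ is small enough in terms of $N$, there is a normal field $u$ with $\|u\|_{C^{2,1/2}}\leq c\theta$ such that $\exp u$ is a complete minimal immersion.
\end{lemma}

\begin{proof}
H\"older norms are taken uniformly over intrinsic unit balls. Let $H(u)$ be the trace of the second fundamental form of $\exp u$, parallel transported back to $\Sigma^n$ and projected to its normal bundle. For small $u$, the immersion $\exp u$ is complete, and it is minimal exactly when $H(u)=0$. Each unit ball of $\Sigma^n$ is a graph of $C^5$ norm $O(\theta)$ over a totally geodesic subspace, for which the linearization of $H$ is $L=\Delta^\perp-n$. Consequently
\begin{equation*}
H(u)=H(0)+Lu+R(u),
\end{equation*}
where $\|H(0)\|_{C^{0,1/2}}\leq c\theta$, $R(0)=0$, and $R:C^{2,1/2}\to C^{0,1/2}$ has Lipschitz constant at most $c(\theta+s)$ on the ball of small radius $s$.

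If $Lu=h$, then $\Delta|u|^2\geq2n|u|^2-2|u||h|$. This yields $\sup|u|\leq\sup|h|/n$, both for bounded solutions on $\Sigma^n$ and for solutions with zero boundary values on compact domains. Solving on an exhaustion and using the interior Schauder estimates, we see that $L:C^{2,1/2}\to C^{0,1/2}$ has an inverse of norm at most $c$. For small $\theta$, the map $u\mapsto-L^{-1}(H(0)+R(u))$ is a contraction of a ball of radius $c\theta$, and its fixed point is the required field.
\end{proof}

\begin{proof}[Proof of the Theorem]
Take the fields of Proposition \ref{choice}, and set $w_j=0$ and $X_j=X_0$ for $j<0$. Choose a smooth function $\chi:(0,\infty)\to[0,1]$ equal to $1$ on $(0,1/2]$ and to $0$ on $[1,\infty)$. Define $\Sigma^n\subset\HH^N$ by the parametrization $(\xi,y)\mapsto(X(\xi,y),y)$, where
\begin{equation*}
X(\xi,y)=X_0(\xi)+\ep\sum_j\chi(y/r_j)\,w_j(X_j(\xi)).
\end{equation*}
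The sum is locally finite, and by \eqref{rec},
\begin{equation}\label{slab}
X(\cdot,y)=X_j+\ep\chi(y/r_j)\,w_j\circ X_j\qquad\text{for }r_{j+1}\leq y\leq r_j.
\end{equation}
Dilations are isometries of $\HH^N$. After dilation by $1/r_j$, Lemma \ref{flat} shows that the part \eqref{slab} of $\Sigma^n$ is locally a graph of $C^6$ norm $O(\ep)$ over a vertical $n$-plane, at heights between $1/\Lambda$ and $1$. Hence $|\nabla^kII|\leq c\ep$ on $\Sigma^n$ for $k\leq3$. The parametrization is proper, so $\Sigma^n$ is complete. Lemma \ref{pert} gives a complete minimal immersion $M'=\exp u$ with $\|u\|_{C^{2,1/2}}\leq c\ep$, whose second fundamental form is bounded by $c\ep$.

\smallskip
\textit{Claim}: If $\ep$ is small, then $\dist(\ep^{-1}II,\U)\leq\eta$ at every point of $M'$ whose parameter satisfies $y\leq\Lambda^{-1/2}$.

Suppose that this fails for a sequence $\ep\to0$, at points with parameters $(\xi,y)$ depending on $\ep$. Choose $j\geq1$ with $y/r_j\in\mathcal I$, and apply Proposition \ref{choice} to the point $X_j(\xi)/r_j$ of $\Gamma_j$. We obtain $x,x^+,F,F^+$ satisfying \eqref{good}. Dilate by $1/r_j$, and apply the Euclidean motion of $\R^m$ that takes $x^+$ to $0$ and $F^+$ to the identity. We keep the same names for the transformed maps and fields. Around $0$ we use the coordinates $t\in\R^d$ in which $\Gamma_j$ is a graph. By Lemma \ref{flat}, they are defined on discs that exhaust $\R^d$. After passing to a subsequence, our points converge to a point with coordinates $(t_*,y_*)$, where $|t_*|\leq2\Lambda^{-2}$ and $y_*\in\mathcal I$.

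For each fixed $i\in\mathbb Z$, Lemma \ref{flat} and \eqref{rec} give $X_{j+i}(t)=(t,0)+O(\ep)$ in $C^6$ on compact sets, with constants depending also on $i$ and on the compact set. Passing to a diagonal subsequence, we obtain limits in $C^2_{\rm loc}$,
\begin{equation*}
g_i=\lim\ep^{-1}\pi X_{j+i},\qquad f_i=\lim\pi w_{j+i}\circ X_{j+i}=g_{i+1}-g_i.
\end{equation*}
By admissibility, the $f_i$ satisfy \eqref{fi} on all of $\R^d$. By Lemma \ref{flat}(i), we have $\|D^2g_i\|\leq c\Lambda^i$. Put $f=\lim_{i\to\infty}g_i$, so that $\|f-g_i\|\leq2K\Lambda^{-i}$. In particular, $f$ has at most quadratic growth.

Over sets that exhaust $\R^d\times(0,\infty)$, the submanifolds $\Sigma^n$ and $M'$ are graphs of functions $\ep\sigma_\ep$ and $\ep v_\ep$. By \eqref{slab}, $\sigma_\ep$ converges to the function
\begin{equation*}
\sigma=g_i+\chi(\Lambda^iy)f_i\qquad\text{for }\Lambda^{-i-1}\leq y\leq\Lambda^{-i}.
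\end{equation*}
The $v_\ep$ are locally bounded in $C^{2,1/2}$, so a subsequence converges in $C^2_{\rm loc}$ to a function $v$. By \eqref{lin}, $v$ solves \eqref{jac}, and $\ep^{-1}II$ converges to $yD^2v-v_y\,\mathrm{Id}$. Since $u$ has hyperbolic length at most $c\ep$ everywhere, $|v-\sigma|\leq cy$ on the whole half-space.

We now identify $v$. For $\Lambda^{-i-1}\leq y\leq\Lambda^{-i}$,
\begin{equation*}
|\sigma-Pf|\leq|\sigma-g_i|+|g_i-Pg_i|+|P(g_i-f)|\leq K\Lambda^{-i}+c\Lambda^iy^2+2K\Lambda^{-i}\leq cy.
\end{equation*}
So each component of $(v-Pf)/y$ is a bounded solution of $\Delta_{\HH^n}\psi=n\psi$, and it vanishes by the maximum principle. Hence $v=Pf$. By \eqref{ker}, $\B g_i\to0$ as $i\to-\infty$ and $\B g_i\to\B f$ as $i\to\infty$. It follows that
\begin{equation*}
yD^2v-v_y\,\mathrm{Id}=\B f=\sum_{i\in\mathbb Z}\B f_i.
\end{equation*}

Choose $y_0\in\mathcal Y$ with $|y_0-y_*|\leq\Lambda^{-2}$. In the present coordinates, the two base points in \eqref{good} differ by $O(\ep)$, and so do the two frames. Both parametrized tangent discs of radius $\Lambda$ are within $O(\ep)$ of $X_{j-1}(t)$ and $X_j(t)$, and the fields have bounded first derivatives. Passing to the limit in \eqref{good}, we get $\B_{y_0}(f_{-1}+f_0)\in\U'$. Lemma \ref{two} now yields
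\begin{equation*}
\dist(\B f(t_*,y_*),\U)\leq\frac\eta4+6\Lambda^{-1/4}+3\Lambda^{-2}\cdot6\Lambda^{5/4}\leq\frac\eta2.
\end{equation*}
This contradicts the choice of the points and proves the claim.

\smallskip
Finally, fix a small $\ep$ and a sequence of points of $M'$ with $y\to0$. Their intrinsic distance from the region $y\geq\Lambda^{-1/2}$ tends to infinity. Move them to a fixed point by isometries of $\HH^N$. The resulting complete pointed minimal immersions satisfy $|II|\leq c\ep\leq1/2$, so a subsequence converges smoothly on compact sets to a complete connected minimal immersion $M^n$. By the claim, $\dist(\ep^{-1}II,\U)\leq\eta$ everywhere on $M^n$. Lemma \ref{small} gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $B$ have law $\gamma$ and put $D=(n-1)(n+2)/2$, so that $\E|B|^2=pD$. Let $s=C_2\sqrt{n\log N}$, where $C_2$ is a large absolute constant. In the first three cases we take $\eta=1$.

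(i) Let $k(B)\in\R^n$ be the vector of ordered eigenvalues. It is a $1$-Lipschitz function of $B$, by the Hoffman--Wielandt inequality. Put $\bar k=\E k(B)$. By \eqref{conc}, each eigenvalue has variance at most $1$. Hence
\begin{equation*}
\E|k(B)-\bar k|^2\leq n,\qquad|\bar k|^2\geq D-n\geq n^2/5,
\end{equation*}
since $n\geq3$ in this case. The set $\U=\{B:|k(B)-\bar k|\leq s\}$ is invariant, also under $B\mapsto-B$, because $\bar k_i=-\bar k_{n+1-i}$. It satisfies \eqref{hyp} by \eqref{conc}. Apply the Theorem with $\ep=\sqrt{S_0}/|\bar k|$ and put $\kappa=\ep\bar k$. At every point,
\begin{equation*}
|k-\kappa|\leq\ep(s+1)\leq C\sqrt{\frac{\log n}n}\,\sqrt{S_0},
\end{equation*}
which proves (i).

(ii), (iii) For orthonormal $X,Y\in\R^n$, consider the four linear maps
\begin{equation*}
L_1B=(B_\alpha X)_\alpha,\qquad L_2B=B(X,Y),\qquad L_{3,4}B=\tfrac12\big(B(X,X)\pm B(Y,Y)\big).
\end{equation*}
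They have norm at most $1$ and are $C$-Lipschitz in $(X,Y)$. The numbers $\rho_l^2=\E|L_lB|^2$ do not depend on $(X,Y)$. We have $\rho_1^2=pD/n\geq pn/2$, and $\rho_l^2\leq p$ for $l\geq2$. Let $\U$ be the set where $\big||L_lB|-\rho_l\big|\leq s$ for all $l,X,Y$. The orthonormal pairs have an $N^{-2}$-net with at most $(CN^2)^{2n}$ elements. Apply \eqref{conc} to $\pm|L_lB|$ on this net, and to $|B|$, whose mean is at most $N^{3/2}$. For $C_2$ large, this shows that $\U$ satisfies \eqref{hyp}. On the $1$-neighborhood of $\U$,
\begin{equation}\label{quad}
\big||L_lB|^2-\rho_l^2\big|\leq4s(\rho_l+s).
\end{equation}

Apply the Theorem with $\ep^2=S_0/(pD)$. If $II=\ep B$, the Gauss equation gives
\begin{gather*}
\Ric(X,X)=-(n-1)-\ep^2|L_1B|^2,\\
\sec(X,Y)=-1-\ep^2\big(|L_2B|^2-|L_3B|^2+|L_4B|^2\big).
\end{gather*}
We have $\ep^2\rho_1^2=S_0/n$, and for $l=1$ the relative error in \eqref{quad} is at most $C\sqrt{(\log N)/p}$ under the hypothesis of (ii). Summing the second identity over $Y$ in an orthonormal basis of $X^\perp$ and taking expectations, we find
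\begin{equation*}
\rho_2^2-\rho_3^2+\rho_4^2=\frac{\rho_1^2}{n-1}\geq\frac p2.
\end{equation*}
So the relative error for the sectional curvature is at most $24s(\sqrt p+s)/p$, which is at most $C\sqrt{(n\log N)/p}$ under the hypothesis of (iii). This proves both cases.

(iv) Take $\eta=1/N$, and let $\U$ be the set where $|L_1B|\geq2/N$ for all unit $X$. For fixed $X$, the vector $L_1B$ has, in a suitable basis, $np$ independent Gaussian coordinates of variance at least $1/2$. Hence $\Prob(|L_1B|\leq3/N)\leq(6/N)^{np}$. For large $N$, \eqref{conc} gives $\Prob(|B|>N^2)\leq e^{-N^4/8}$. Using an $N^{-3}$-net in the unit sphere, we obtain
\begin{equation*}
\gamma(\mathcal S\setminus\U)\leq(3N^3)^n(6/N)^{np}+e^{-N^4/8}\leq N^{-2C_0n}
\end{equation*}
once $p$ exceeds an absolute constant. The Theorem gives a submanifold with $\Ric\leq-(n-1)-\ep^2/N^2$.
\end{proof}

\begin{remark}
By Wigner's theorem, the distribution of the numbers $\kappa_i\sqrt{n/S_0}$ in (i) tends to the semicircle law as $n\to\infty$. Taking $\delta\to0$, the same holds for the normalized principal curvatures, uniformly over the hypersurface.
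\end{remark}

\begin{remark}
Some restrictions on the dimensions are necessary. On a minimal surface in $\HH^3$ we have $\Delta\log S=-4-2S$ wherever $S>0$. So, by the maximum principle, $S$ cannot lie between two positive constants if the surface is complete. Also, sectional curvature less than $-1$ forces $p\geq n-1$ by Otsuki's lemma \cite{Ot}. For fixed $\delta$, the codimension in (iii) is therefore optimal up to a factor of order $\log n$.
\end{remark}

\begin{remark}
The proof gives no explicit range for $S_0$. We do not know whether hypersurfaces as in (i) exist, in high dimensions, for every prescribed $S_0>0$, or whether they exist in Euclidean space.
\end{remark}

\end{document}
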